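# Sectoral Normalization and Analytic Classification of Arbitrary Unfoldings of Linear Differential Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to analytic equivalence, germs of families $h(x,m)y'=A(x,m)y$ unfolding a singular point. No condition is imposed on the dimension $n$, the Poincaré rank, the leading matrix or the deformation. Two families that agree modulo $h^{2n-1}$ are conjugated by bounded gauge transformations, holomorphic in both $x$ and $m$, on finitely many families of sectors and discs. The exponent $2n-1$ is optimal. The resulting unfolded Stokes cocycle is a complete analytic invariant in every formal class. We also solve the realization problem, and obtain a theorem of Malgrange–Sibuya type for the unfoldings of any given singularity.

*2020 Mathematics Subject Classification:* 34M03; 34M35; 34M40

## 1 Introduction

A singular point of a meromorphic linear differential system is described by an operator $\Delta_0=x^{k+1}\partial-A_0(x)$, where $\partial=\mathrm d/\mathrm dx$ and $A_0$ is a holomorphic $(n\times n)$-matrix. An *unfolding* of $\Delta_0$ is a germ

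$$\Delta=h(x,m)\,\partial-A(x,m),\qquad (x,m)\in(\mathbb C\times\mathbb C^l,0),\tag{1.1}$$

with $h$, $A$ holomorphic, $h(x,0)=x^{k+1}$ and $A(x,0)=A_0(x)$.

For a single system the analytic classification rests on two general theorems [1, 18]. By the theorem of Hukuhara and Turrittin, formally equivalent systems are conjugate on finitely many sectors around the origin. By the theorem of Malgrange and Sibuya, the discrepancies between these conjugacies form a complete invariant, and every flat cocycle occurs.

For unfoldings, such statements have been available only in special cases. Glutsyuk [6, 7] recovered Stokes matrices from generic Fuchsian deformations, on certain sectors of the parameter space. When $A_0(0)$ has distinct eigenvalues, sectoral normalizations and complete invariants were found by Parise [17], Lambert and Rousseau [15], and Hurtubise, Lambert and Rousseau [8]. Hurtubise and Rousseau [9] solved the corresponding realization problem. Klimeš [13] treated the first resonant case, with $n=2$, $k=1$ and $A_0(0)$ a Jordan block. He showed that turning points take part in the confluence along with the singular points, and later extended the theory to traceless $2\times2$ systems in general [14].

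In each of these classifications, the domains are cut out by the trajectories of one differential. For resonant singularities in dimension $n\geq3$, each pair of eigenvalues has its own trajectories and its own scale. As far as we know, no general normalization theorem was known there.

This article treats all unfoldings (1.1). We prove:

1. bounded sectoral normalization on finitely many domains, holomorphic in the parameter, as soon as two systems agree modulo $h^{2n-1}$ (Theorem 2.4), this order being optimal (Example 2.7);
2. completeness of the unfolded Stokes cocycle as an analytic invariant (Theorem 2.9);
3. realization of cocycles, and a description of the moduli space (Theorems 2.10 and 2.11).

We do not follow trajectories globally. We work near one valuation of the $(x,m)$-space at a time and conclude by compactness, a strategy taken from Kedlaya's work on flat connections [12]. The algebraic step is a quantitative form of the Turrittin–Levelt reduction [12, 16]. The division into annuli and discs has antecedents in Iwano and Sibuya [10] and in the complex cells of Binyamini and Novikov [2].

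The main analytic difficulty is holomorphic dependence on $m$. In Levinson's method [4] one integrates from points where the exponentials are largest, and here these points need not move holomorphically. We use them only for estimates, and define the solution by a different, holomorphic, boundary value problem (Lemma 3.5).

The generality has a price. Unlike the mixed bases of [8, 13, 14], our normalizations are not canonical, and we do not claim that they have limits on the exceptional locus of parameters. The modulus is a cohomology class, as in the Malgrange–Sibuya theorem, rather than an explicit list of functions.

## 2 Statement of results

By Weierstrass preparation we take $h$ to be a monic polynomial in $x$. All systems that we compare have the same $h$, and we work on neighborhoods of $0$ where $|h|\le1$.

**Definition 2.1** (gauge transformations). Put $T^*\Delta=h\partial-(T^{-1}AT-hT^{-1}\partial T)$. Thus $T^*\Delta'=\Delta$ means

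$$h\,\partial T=A'T-TA.\tag{2.1}$$

Two unfoldings are *analytically*, resp. *formally*, *equivalent* if (2.1) has a solution in $\mathrm{GL}_n(\mathbb C\{x,m\})$, resp. $\mathrm{GL}_n(\mathbb C[[x,m]])$. The equivalence is *strict* if $T(x,0)=I$. An *isotropy* of $\Delta$ on an open set is a holomorphic invertible $S$ with $S^*\Delta=\Delta$.

"Definable" will mean definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [5]. Definable sets have finitely many connected components, uniformly in definable families.

**Definition 2.2** (sectoral coverings). A *sectoral domain* is a set $U\subset\{h\neq0\}$ of one of the forms

$$\{m\in W,\ |x-a|<|r|\},\qquad \{m\in W,\ |r_1|<|x-a|<|r_2|,\ |\arg(x-a)-\theta|<\theta_0\}.$$

Here $W$ is open and definable, and $a,r,r_1,r_2$ are holomorphic functions on $W$, algebraic over $\mathbb C\{m\}$. We allow $r_1=0$. The fiber over $m$ is denoted $U(m)$.

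A *sectoral covering* is a finite family $(U_j)$ of sectoral domains with the following property. There are a disc $X$ and a polydisc $M$ centered at $0$, with all roots of $h(\cdot,m)$ in $X$ for $m\in\overline M$, a holomorphic function $D\not\equiv0$ on $M$, and $0<c\le1$, such that:

- **(C1)** If $(x,m)\in\overline X\times M$ and $hD\neq0$ there, the disc of radius $c|h(x,m)|$ about $x$ lies in some $U_j(m)$.
- **(C2)** If $D(m_0)\ne0$, the distinct roots $a(m)$ of $h$ are holomorphic near $m_0$, with constant multiplicities. For each root, some punctured disc at $0$ is covered by finitely many open sectors $V$ such that each set $\{x-a(m)\in V,\ m\text{ near }m_0\}$ lies in one $U_j$.
- **(C3)** $\partial X\times M$ is covered by domains $U_j$ of the form $(\text{disc})\times M$.

### 2.1 Formal theory

**Proposition 2.3** (formal equivalence).

(a) *If $\hat T^*\Delta'=\Delta$ formally, then for every $N\ge1$ there is an analytic $Q\equiv\hat T \bmod (x,m)^N$ with $Q^*\Delta'\equiv\Delta\bmod h^N$. If $\hat T$ is strict, $Q$ can be taken strict.*

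(b) *If for every $N$ there is a strict $Q$ with $Q^*\Delta'\equiv\Delta\bmod h^N$, then $\Delta'$ and $\Delta$ are strictly formally equivalent.*

*Proof.* The operator $\mathcal LT=h\partial T-A'T+TA$ is $\mathbb C\{m\}$-linear and preserves the ideals $(h^N)$ and $(x,m)^N$.

(a) The operator $\mathcal L$ acts on matrices over $\mathbb C\{x,m\}/(h^N)$, a free $\mathbb C\{m\}$-module with basis $x^i$, $i<N(k+1)$. Completion is exact, so the kernel is dense in the formal kernel. Hence there is a polynomial $Q$ in $x$, of degree less than $N(k+1)$, with $\mathcal LQ\in(h^N)$ and $Q\equiv\hat T$ modulo $(h^N)+(m)^N$. If $\hat T(x,0)=I$, the degree bound gives $Q(x,0)=I$.

(b) The solutions of $\mathcal LT=0$, $T(x,0)=I$ modulo $(x,m)^N$ form an inverse system of non-empty finite-dimensional affine spaces. Its limit is non-empty. ∎

### 2.2 Sectoral normalization

**Theorem 2.4** (unfolded sectoral normalization). *Let $\Delta$ be any unfolding, holomorphic on a polydisc $\mathsf P$ centered at $0$. Let $N\geq0$ be an integer and $C_0>0$. There is a sectoral covering $(U_j)$ inside $\mathsf P$ with the following properties.*

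(a) *Let $\Delta'$ have the matrix $A'=A+h^{N+2n-1}R$, with $R$ holomorphic and $|R|\le C_0$ on $\mathsf P$. Put $\rho(m)=\sup_x|R(x,m)|$. There are holomorphic maps $T_j\colon U_j\to\mathrm{GL}_n(\mathbb C)$ with*

$$T_j^*\Delta'=\Delta,\qquad |T_j-I|\le\frac{\rho(m)}{2C_0}\,|h|^N.$$

(b) *On each $U_j$ the system $\Delta$ has a holomorphic fundamental solution matrix*

$$Y_j=G_j\,(I+H_j)\exp\int\Lambda_j\,\mathrm dx,\qquad |H_j|\le\tfrac12.$$

*Here $\Lambda_j$ is diagonal, the entries of $G_j$ and $\Lambda_j$ are algebraic over $\mathbb C\{m\}[x]$, and $G_j$ and $h^{n-1}G_j^{-1}$ are bounded.*

Together with Proposition 2.3(a), this gives:

**Corollary 2.5.** *Let $\hat T^*\Delta'=\Delta$ be a formal equivalence and $N\ge1$. On some sectoral covering there are holomorphic $T_j$, bounded with bounded inverses, such that $T_j^*\Delta'=\Delta$ and $T_j$ agrees with $\hat T$ up to $O(|(x,m)|^N)$.*

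**Remark 2.6.** The locus $\{D=0\}$ plays the role of the discriminant in [8] and of the ramification locus in [13]. The proof of Theorem 2.4 applies verbatim when $m$ ranges over an irreducible analytic germ, with $D$ vanishing on its singular set. Applying it to the components of $\{D=0\}$, and so on, gives uniformly bounded normalizations for *every* small $m$, holomorphic along finitely many strata. The classification below does not need this.

**Example 2.7** (the order $2n-1$ is optimal). Let $n\ge2$, $l=0$, $k=2n-1$ and $h=x^{k+1}$. Take

$$A=J=\sum_iE_{i,i+1},\qquad A'=J+h^{2n-2}E_{n1}.$$

With $H=\operatorname{diag}(1,\dots,n)$, the transformation $x^{kH}$ followed by division by $x^k$ turns the two systems into

$$x\partial-B_0,\qquad x\partial-B_0-x^pE_{n1},\qquad B_0=J-kH,\quad p=k(n-1)-1.$$

The eigenvalues of $\operatorname{ad}B_0$ are the $kj$ with $|j|<n$, and none is a positive multiple of $p$. These Fuchsian systems are therefore conjugated by a convergent series $V=I+x^pV_1+\cdots$ in $x^p$, with $(p-\operatorname{ad}B_0)V_1=E_{n1}$. The $(1,n)$ entry of $V_1$ is

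$$\pm\binom{2n-2}{n-1}\prod_{|j|<n}(p-kj)^{-1}\neq0.$$

Thus $T_0=x^{kH}Vx^{-kH}$ solves (2.1), $T_0^{\pm1}=O(1/x)$, and $T_0$ has a pole.

Any invertible solution $T$ on a sector equals $T_0\,\mathrm e^{\tau J}C\mathrm e^{-\tau J}$, with $\tau=-x^{-k}/k$ and $C$ constant. If $T$ were bounded, the polynomial $\mathrm e^{\tau J}C\mathrm e^{-\tau J}$ would be $O(1/x)=o(\tau)$, hence constant. Then $T_0$ would be bounded, which it is not. So there is no bounded conjugacy on any sector.

### 2.3 Stokes phenomenon and analytic theory

**Definition 2.8** (cocycles). A *cocycle* of $\Delta$ consists of a sectoral covering $(U_j)$ and of bounded isotropies $S_{ij}$ on $U_i\cap U_j$, with $S_{ij}S_{jj'}=S_{ij'}$.

Two cocycles $(U_i,S_{ij})$ and $(\tilde U_\alpha,\tilde S_{\alpha\beta})$ are *equivalent* if, near the origin, there are isotropies $\Xi_{i\alpha}$ on $U_i\cap\tilde U_\alpha$, bounded with bounded inverses, such that

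$$S_{ij}\,\Xi_{j\beta}=\Xi_{i\alpha}\,\tilde S_{\alpha\beta}.\tag{2.2}$$

The equivalence is *strict* if $\Xi_{i\alpha}=I+O(|m|)$. Both relations are transitive, since bounded holomorphic functions extend across $\{D=0\}$. A cocycle is *flat* if, for every $N$, it is strictly equivalent to one with $S_{ij}=I+O(|m||h|^N)$.

A *Stokes cocycle* of $\Delta'$ is a cocycle that equals $T_i^{-1}T_j$ near the origin, where $T_j^*\Delta'=\Delta$ and the $T_j^{\pm1}$ are bounded and holomorphic.

With $Y_j$ as in Theorem 2.4(b), the matrices $Y_i^{-1}S_{ij}Y_j$ connect the fundamental solutions $T_jY_j$ of $\Delta'$. They are locally functions of $m$ alone. These are the *unfolded Stokes matrices*, and by definability there are finitely many of them.

**Theorem 2.9** (analytic classification). *Let $\Delta$ be any unfolding. Every unfolding that is formally equivalent to $\Delta$, or congruent to it modulo $h^{2n-1}$, has a Stokes cocycle. Two such unfoldings are analytically equivalent if and only if their Stokes cocycles are equivalent.*

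**Theorem 2.10** (realization). *For every sectoral covering and every $N\ge1$ there is $\delta_0>0$ with the following property. Any cocycle of $\Delta$ on this covering with*

$$|S_{ij}-I|\le\delta(m)|h|^N,\qquad \delta(m)\le\delta_0,$$

*is the Stokes cocycle $T_i^{-1}T_j$ of an unfolding $\Delta'$. Moreover, $T_j-I$ and $A'-A$ are $O(\delta(m)|h|^{N-1})$ off $\{D=0\}$.*

**Theorem 2.11** (moduli space). *Let $\Delta$ be any unfolding of any system $\Delta_0$. The Stokes cocycle, taken with $T_j=I+O(|m|)$, defines a bijection between*

- *the strict analytic classes of unfoldings of $\Delta_0$ that are strictly formally equivalent to $\Delta$, and*
- *the strict equivalence classes of flat cocycles of $\Delta$.*

## 3 Proofs

We first construct a single domain, adapted to one way of approaching the origin. Section 3.1 sets up the corresponding valued field. Section 3.2 diagonalizes the system over it up to an integrable error, and Section 3.3 removes the error. Section 3.4 obtains the finite covering by compactness and proves the main theorems.

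### 3.1 Valuations and cells

Call an ultrafilter $\mathfrak p$ on $\mathbb C\times\mathbb C^l$ *generic* if it converges to $0$ and contains $\{hD\ne0\}$ for every non-zero $D\in\mathbb C\{m\}$. Fix one. Functions, identified when they agree on a set of $\mathfrak p$, form an algebraically closed field.

Write $f\preceq g$ if $|f|\le C|g|$ along $\mathfrak p$ for some $C$, and $f\prec g$ if this holds for every $C>0$. Write $f\asymp g$ if $f\preceq g\preceq f$. This defines a valuation with residue field $\mathbb C$. We apply the notation to matrices entrywise, and "max" refers to $\preceq$.

Let $K$ be the subfield of elements algebraic over $\mathbb C\{m\}$, and $F$ the subfield of elements algebraic over $K(x)$. Put $\mathcal O=\{f\in F: f\preceq1\}$.

A *base* is a small simply connected open subanalytic set $W$ with $\{m\in W\}\in\mathfrak p$. By triangulation, a bounded open subanalytic set is a finite union of simply connected ones. Hence, after removing a discriminant, finitely many elements of $K$ are represented by holomorphic functions on a base. By genericity their algebraic relations hold identically there. Strict inequalities valid along $\mathfrak p$ hold on a smaller base.

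There are three cases.

**Case 0:** $x-a\prec h$ for some $a\in K$. This case is elementary and is left to Section 3.4. Until then we assume

$$x-a\succeq h\quad\text{for all }a\in K.\tag{3.1}$$

In particular $x\notin K$, so $\partial$ extends to a derivation of $F$ over $K$.

**Case I:** for some $a\in K$, the element $t=x-a$ is not $\asymp$ to any element of $K$. The same is then true of $t^q$ for every rational $q\neq0$. Moreover $t\preceq x-b$ for all $b\in K$, so $t\prec1$. After a rotation of the $x$-plane, $\arg t\to0$ along $\mathfrak p$. Put $z=\log t$. A *cell* is a set

$$\{(z,m): m\in W,\ \log|r_1|<\operatorname{Re}z<\log|r_2|\},\qquad r_1,r_2\in K,\quad r_1\prec t\prec r_2,$$

over a base $W$ on which $|r_1|<|r_2|$. We take $r_1=0$ exactly when $t\prec b$ for all $b\in K^\times$, and call this the *vertex case*. In the vertex case $h(a,m)\preceq t$ by (3.1), so $h(a,m)=0$.

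**Case II:** every $x-a$, $a\in K$, is $\asymp$ to an element of $K$. Since the residue field is $\mathbb C$, for each $b\in K$ there are $a,r\in K$ with $x-a\prec r\prec x-b$. A *cell* is a set

$$\{(x,m):m\in W,\ x=a+rz,\ |z|<10\},\qquad a,r\in K,\quad x-a\prec r.$$

In both cases we multiply the non-zero radii by constants so that their arguments tend to $0$ along $\mathfrak p$. Cells are simply connected, and any two contain a third. A *monomial* is an element $bt^q$ with $b\in K^\times$, $q\in\mathbb Q$ in Case I, and an element of $K^\times$ in Case II.

**Lemma 3.1.** *Finitely many elements of $F$ are represented by holomorphic functions on a cell, compatibly with the field operations and with $\partial$. If $g\prec1$ and $\eta>0$, then $|g|\le\eta$ on some cell. Every $f\in F^\times$ is a monomial times $1+g$, with $g\prec1$.*

In particular, every element of $\mathcal O$ is bounded on some cell.

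*Proof.* Write $x-b=(x-a)+(a-b)$, where in Case II we choose $a$ with $x-a\prec x-b$. One of the two terms dominates, and on a small enough cell it does so by any prescribed factor. A monomial $\prec1$ is arbitrarily small on a suitable cell. Factoring rational functions now proves the lemma for $K(x)$.

The value group of $F$ is the divisible hull of that of $K(x)$, and the residue field is $\mathbb C$. This gives the last assertion. For the first, take a primitive element, and a cell on which its minimal polynomial has holomorphic coefficients and non-vanishing discriminant. The roots are holomorphic there, and one of them agrees with the given element along $\mathfrak p$.

Finally, let $g\prec1$ satisfy $\sum q_ig^i=0$ over $K(x)$. Normalize so that all $q_i\preceq1$, $q_j=1$, and $q_i\prec1$ for $i<j$. On some cell the $q_i$ are bounded, so $\sum_{i>j}|q_i|\eta^i\le\eta^j/3$ if $\eta$ is small. On a smaller cell, $\sum_{i<j}|q_i|\le\eta^j/3$. There no root has modulus $\eta$. The cell is connected and $|g|<\eta$ at some of its points, hence at all of them. ∎

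Call $1/(x-b)$, $b\in K$, a *scale*. Let $\mathcal I\subset F$ consist of the elements that are $\preceq$ some scale. In Case I this is $t^{-1}\mathcal O$.

In Case I, call $w=bt^q$ a *decaying monomial* if $q\ne0$ and $w\prec1$. Let $\mathcal N$ consist of the $f$ such that $tf\preceq w$ for some decaying monomial $w$. In Case II put $\mathcal N=\mathcal I$. In both cases $\mathcal N$ and $\mathcal I$ are $\mathcal O$-modules, and $1\in\mathcal N\subset\mathcal I$. The elements of $\mathcal N$ will be our integrable errors.

**Lemma 3.2.** *If $f\in F^\times$, then $\partial f/f\in\mathcal I$. If $f\in\mathcal O$, then $\partial f\in\mathcal N$.*

*Proof.* Let $f\in\mathcal O$. It is bounded on a cell, so $\mathrm df/\mathrm dz\preceq1$ by Cauchy's estimate. In Case II this gives $\partial f\preceq1/r\preceq1/(x-a)$.

In Case I, if $\partial f\neq0$, write $\mathrm df/\mathrm dz=bt^q(1+g)$ with $|g|\le\frac12$ on a cell. If $q=0$, then $f$ is unbounded on the lines $\operatorname{Re}z=\mathrm{const}$, which is false. So $q\ne0$, and $bt^q\preceq1$ is decaying.

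The first assertion follows from the second and from Lemma 3.1. ∎

### 3.2 Diagonalizing transformations over $F$

For matrices over $F$ write $G^*B=G^{-1}BG-G^{-1}\partial G$. By Lemma 3.2, the last term has entries in $\mathcal N$ if $G\in\mathrm{GL}_n(\mathcal O)$, and in $\mathcal I$ if $G$ is diagonal.

**Lemma 3.3.** *Let $\iota$ be a scale, $\mu_0\succeq\iota$ and $B\preceq\mu_0$. There is $G\in\mathrm{GL}_n(F)$ with*

$$G\preceq1,\qquad G^{-1}\preceq(\mu_0/\iota)^{n-1},$$

*such that $G^*B$ has entries in $\mathcal I$ above the diagonal and in $\mathcal N$ below it.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Subtracting a scalar matrix, assume $\operatorname{tr}B=0$.

Any matrix over $F$ can be conjugated to upper triangular form by $\mathrm{GL}_n(\mathcal O)$: complete a primitive eigenvector to a basis of $\mathcal O^n$, and repeat. This proves the lemma when $B$ has entries in $\mathcal I$. So assume $\mu_0\notin\mathcal I$.

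*Step 1: the size of the eigenvalues.* By the cyclic vector theorem [11], $B$ is gauge equivalent over $F$ to a companion matrix, with last row $(a_n,\dots,a_1)$ say. Put $\mu=\max_j(\iota,a_j^{1/j})$ and apply $\operatorname{diag}(1,\mu,\dots,\mu^{n-1})$. We obtain $G_1$ with $G_1^*B\equiv\mu C\bmod\mathcal I$, where $C\preceq1$ is a companion matrix.

If $\mu\notin\mathcal I$, the reduction $\bar C$ of $C$ to the residue field is not nilpotent. It is traceless, because $\operatorname{tr}G_1^*B=-\partial\det G_1/\det G_1\in\mathcal I$. So it has at least two distinct eigenvalues.

By elementary divisors, $G_1=PZQ$ with $P,Q\in\mathrm{GL}_n(\mathcal O)$ and $Z=\operatorname{diag}(d_i)$, $d_1\succeq\dots\succeq d_n$. Put $B_1=P^*B$. Then $B_1\preceq\mu_0$ and

$$Z^{-1}B_1Z\equiv\mu\,QCQ^{-1}\bmod\mathcal I.$$

If $\mu\in\mathcal I$, enlarge it within $\mathcal I$ so that $Z^{-1}B_1Z\preceq\mu$. If $\mu\notin\mathcal I$, this bound already holds, and $B_1$ has an eigenvalue $\asymp\mu$. In both cases $\iota\preceq\mu\preceq\mu_0$.

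*Step 2: shortening the shear.* Define $\tilde Z=\operatorname{diag}(\tilde d_i)$ by

$$\tilde d_1=1,\qquad \tilde d_{i+1}/\tilde d_i=\max(d_{i+1}/d_i,\ \mu/\mu_0).$$

For $j>i$, the ratio $\tilde d_j/\tilde d_i$ either equals $d_j/d_i$ or is $\preceq\mu/\mu_0$. For $j\le i$ it is $\preceq d_j/d_i$. Hence

$$B_2:=\tilde Z^*B_1\preceq\mu,\qquad \tilde Z\preceq1,\qquad \tilde Z^{-1}\preceq(\mu_0/\mu)^{n-1}.$$

If $\mu\in\mathcal I$, we triangularize $B_2$ as above and are done. Otherwise the reduction of $B_2/\mu$ has the same characteristic polynomial as $\bar C$.

*Step 3: splitting.* Divide the eigenvalues of $\bar C$ into two disjoint non-empty sets. The corresponding spectral projectors of $B_2$ have entries in $\mathcal O$. So an element of $\mathrm{GL}_n(\mathcal O)$ transforms $B_2$ into $B_3+E$, with $B_3$ block diagonal and $E\preceq\nu$ for some $\nu\in\mathcal N$. Absorb the diagonal blocks of $E$ into $B_3$.

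The reductions of the two blocks of $B_3/\mu$ have disjoint spectra. Therefore $[B_3,V]=-E$ has a solution $V\preceq\nu/\mu\prec1$, and

$$(I+V)^*(B_3+E)=B_3+(I+V)^{-1}(EV-\partial V).$$

By Lemma 3.2, the new error is $\preceq\nu\iota'/\mu$ for some scale $\iota'$. After $n$ such steps it is $\preceq\nu(\iota'/\mu)^n$, for some scale $\iota'\succeq\iota$.

Apply the induction hypothesis to the two blocks, with $(\mu,\iota')$ in place of $(\mu_0,\iota)$. This multiplies the error by at most $(\mu/\iota')^{n-2}$, so it stays in $\mathcal N$. The total transformation is $\preceq1$, and its inverse is

$$\preceq(\mu_0/\mu)^{n-1}(\mu/\iota')^{n-2}\preceq(\mu_0/\iota)^{n-1}.\qquad∎$$

**Proposition 3.4** (algebraic diagonalization). *If $B\preceq1/h$, there is $G\in\mathrm{GL}_n(F)$ with $G\preceq1$, $G^{-1}\preceq h^{1-n}$ and $G^*B=\Lambda+E_0$, where $\Lambda$ is diagonal and $E_0$ has entries in $\mathcal N$.*

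*Proof.* By (3.1), Lemma 3.3 applies with $\mu_0=1/h$ and any scale. In Case II take $\iota=1/x$; nothing more is needed.

In Case I take $\iota=1/t$. The entries of $t\,G^*B$ are $\preceq1$ above the diagonal, and $\preceq w_0$ below it for some decaying monomial $w_0$. Put $w=\max(w_0^{1/n},t)$ and apply $\operatorname{diag}(1,w,\dots,w^{n-1})$. All off-diagonal entries become $\preceq w$. The inverse of the total transformation is $\preceq t^{1-n}(t/h)^{n-1}=h^{1-n}$. ∎

### 3.3 A Levinson theorem with holomorphic base points

Fix an integer $d$, a number $0<\kappa\le1$, and a finite set of pairs $(\alpha,q)\in\mathbb R^2$, called *types*. Let $z_1,z_2\in\mathbb C$ have real parts $L_1,L_2$ with $L_2-L_1\ge10$. Put

$$\Sigma=\{L_1<\operatorname{Re}z<L_2,\ |\operatorname{Im}z|<1\},\qquad \varpi(z)=\mathrm e^{\kappa(L_1-\operatorname{Re}z)}+\mathrm e^{\kappa(\operatorname{Re}z-L_2)}.$$

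Call a holomorphic function $\lambda$ on $\Sigma$ *$\eta$-regular* if $\lambda=0$ or if, for one of the types,

$$\lambda=b\,\mathrm e^{\mathrm i\alpha+qz}(1+g),\qquad b>0,\quad |g|\le\eta,\quad |g'|\le\eta\varpi.$$

No bound is assumed on $b$ or on $L_2-L_1$.

**Lemma 3.5.** *There are a unit complex number $\omega$ with $\operatorname{Im}\omega>0$ and positive constants $\beta,\eta_0,C$, depending only on $d$, $\kappa$ and the types, for which the following holds.*

*Let $\eta\le\eta_0$ and $|\operatorname{Im}z_1|,|\operatorname{Im}z_2|\le\eta$. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, with all $\lambda_i$ and $\lambda_i-\lambda_j$ $\eta$-regular. Let $E,f$ be holomorphic on $\Sigma$, with $|E|\le\eta\varpi$ and $|f|\le\varpi$. Call the four points*

$$z_1+2\pm2\beta\omega,\qquad z_2-2\pm2\beta\omega$$

*corners, and put $u_i=\operatorname{Re}\int\lambda_i\,\mathrm dz$. For each $i$ let $c_i$ be a corner such that*

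$$u_i(c_i)>u_i(c)-1\quad\text{for every corner }c.\tag{3.2}$$

*Then the problem*

$$v'=(\Lambda+E)v+f,\qquad v_i(c_i)=0\quad(i=1,\dots,d)\tag{3.3}$$

*has a unique solution. It satisfies $|v|\le C$ on*

$$\Pi'=\{L_1+3<\operatorname{Re}z<L_2-3,\ |\operatorname{Im}z|<\beta\operatorname{Im}\omega\}.$$

*Proof.* Choose $\omega=\mathrm e^{\mathrm i\psi}$, $0<\psi<\pi$, with $\cos(\alpha+\psi)\ne0$ for all types. Choose $\beta<1/20$ so that, for all types and $|y|\le4\beta$,

$$\cos(\alpha+\psi+qy)\neq0,\qquad\text{and}\qquad \cos(\alpha+qy)\ne0\ \text{ if }qy\neq0.\tag{3.4}$$

Then choose $\eta_1\ll\beta$, and finally $\eta_0\ll\eta_1$. Write $z=\xi+\upsilon\omega$ with $\xi,\upsilon$ real, and put

$$\Pi=\{L_1+1\le\xi\le L_2-1,\ |\upsilon|\le H(\xi)\},\qquad H(\xi)=4\beta-\eta_1\varpi(\xi).$$

This convex set lies in $\Sigma$ and contains $\Pi'$ and the corners.

*Step 1: monotone paths.* Let $\lambda\ne0$ be $\eta$-regular, $\phi=\int\lambda\,\mathrm dz$ and $u=\operatorname{Re}\phi$. By (3.4), $\partial u/\partial\upsilon=\operatorname{Re}(\lambda\omega)$ has constant sign on $\Pi$, and modulus at least $\gamma|\lambda|$ for a fixed $\gamma>0$. We suppose it positive; otherwise exchange "upper" and "lower".

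If $q\ne0$, then (3.4) shows that $u$ is monotone along every curve in $\{\beta\le\upsilon\le4\beta\}$ with $|\mathrm d\upsilon/\mathrm d\xi|\le2\eta_1$. The direction depends only on the type. This applies to the upper edge of $\Pi$.

If $q=0$, then $u$ is concave along the upper edge. Indeed, since $\eta\ll\eta_1$,

$$\frac{\mathrm d^2}{\mathrm d\xi^2}u(\xi+\omega H(\xi))=-\eta_1\kappa^2\varpi(\xi)\operatorname{Re}(\lambda\omega)+\operatorname{Re}\big(\lambda'(1+\omega H')^2\big)<0.$$

In both cases let $z_\lambda$ be the maximum point of $u$ on the upper edge. Join any $z\in\Pi$ to $z_\lambda$ by moving in the direction $\omega$ and then along that edge. On this path $u$ is non-decreasing, and $\int\varpi\,|\mathrm dz|\le C_1$ for a fixed $C_1$. Hence the operator

$$J_\lambda f(z)=\int_{z_\lambda}^z\mathrm e^{\phi(z)-\phi(\zeta)}f(\zeta)\,\mathrm d\zeta$$

is a right inverse of $\mathrm d/\mathrm dz-\lambda$, and $|f|\le\varpi$ implies $|J_\lambda f|\le C_1$ on $\Pi$. For $\lambda=0$ any base point will do.

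*Step 2: solutions on $\Pi$.* Let $J=\operatorname{diag}(J_{\lambda_i})$. The contraction $v\mapsto J(Ev+f)$ gives a solution $v^0$ of the differential equation in (3.3), with $|v^0|\le2C_1$ on $\Pi$.

Similarly, the operators $J_{\lambda_i-\lambda_j}$ solve $p_j'=(\Lambda-\lambda_j+E)p_j+Ee_j$ with $|p_j|\le2C_1\eta$, where $e_j$ is the standard basis. So, with $\phi_j=\int\lambda_j\,\mathrm dz$, the functions

$$y_j=\mathrm e^{\phi_j-\phi_j(c_j)}(e_j+p_j)$$

form a basis of homogeneous solutions.

*Step 3: the corners dominate $\Pi'$.* We claim that, on $\Pi'$, the function $u$ of Step 1 is at most its maximum over the corners. Every $z\in\Pi'$ equals $z'-s\omega$, with $s\ge\beta/2$ and $z'$ on the segment joining the upper corners. For $q\neq0$ the claim follows from the monotonicity in Step 1.

For $q=0$, integrate $|\lambda'|\le b\eta\varpi$ from $z_*=(L_1+L_2)/2$. This gives $\lambda-\lambda(z_*)=O(b\eta\varpi)$, and then

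$$u(z)=\mathrm{const}+\operatorname{Re}\big(\lambda(z_*)z\big)+O(b\eta).$$

At $z\in\Pi'$ the linear term lies below its maximum over the corners by at least $\gamma b\beta/4$. This exceeds the errors $O(b\eta)$, and proves the claim.

*Step 4: the boundary conditions.* Put $v=v^0+\sum a_jy_j$. The conditions $v_i(c_i)=0$ form a linear system for the $a_j$, with matrix

$$\mathrm e^{\phi_j(c_i)-\phi_j(c_j)}\big(\delta_{ij}+O(\eta)\big).$$

By (3.2) this matrix is $I+O(\eta)$. So the $a_j$ are unique and uniformly bounded. By Step 3 and (3.2), the $y_j$ are uniformly bounded on $\Pi'$. ∎

The points $z_\lambda$ have now disappeared: problem (3.3) involves only the corners.

For a sectoral domain $U$ and $c>0$, let $U^c$ be the set of $(x,m)\in U$ such that $U(m)$ contains the disc of radius $c|h(x,m)|$ about $x$.

**Proposition 3.6.** *Let $\Lambda$ be a diagonal matrix over $F$, let $0\ne\nu\in\mathcal N$ and $\varepsilon>0$. Inside any given cell there are a cell $\Omega$ and a sectoral domain $U\subset\Omega$, with $U^c\in\mathfrak p$ for some $c$, that have the following property.*

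*If $E,f$ are holomorphic on $\Omega$, with $|E|\le|\nu|$ and $|f|\le\rho(m)|\nu|$ for a bounded function $\rho$, then*

$$\partial v=(\Lambda+E)v+f$$

*has a solution holomorphic on $U$, with $|v|\le\varepsilon\rho(m)$.*

*Proof.* We pass to the coordinate $z$, which multiplies $\Lambda,E,f$ by $t$ in Case I and by $r$ in Case II. By Lemma 3.1, each non-zero $\lambda_i$ or $\lambda_i-\lambda_j$ is then $b\,\mathrm e^{qz}(1+g)$, with $b\in K$ and $g\prec1$. Its type is $(\lim_{\mathfrak p}\arg b,\,q)$, and does not depend on the cell.

In Case I, Lemma 3.2 bounds $t\nu$ and all the $\mathrm dg/\mathrm dz$ by decaying monomials. Choose $\kappa$ at most the modulus of each of their exponents, and put $z_i=\log r_i$. If such a monomial is at most $\eta$ on a cell, it is at most $\eta\varpi$ there.

In Case II take $\kappa=1$ and $z_{1,2}=\mp5$. Here $r\nu\prec1$ for small cells, and $\mathrm dg/\mathrm dz$ is controlled by Cauchy's estimate.

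Thus for any $\eta>0$, Lemma 3.5 applies to every fiber of a small enough cell, with inhomogeneous term at most $\eta\rho(m)\varpi$. Take $\eta$ with $C\eta\le\varepsilon$.

*Outside the vertex case.* The corners are holomorphic in $m$. For each choice of $(c_1,\dots,c_d)$, condition (3.2) defines an open subset of $W$. These finitely many subsets cover $W$, so one of them, $W'$, satisfies $\{m\in W'\}\in\mathfrak p$.

The set $W'$ is definable. Indeed, $u_i(c)-u_i(c')$ is an integral of a globally subanalytic function along segments and circular arcs in the $x$-plane. By [3], such parametric integrals are sums of products of globally subanalytic functions and their logarithms.

Over $W'$, problem (3.3) is uniquely solvable, and its coefficients and boundary points are holomorphic in $m$. By Cramer's rule its solution is holomorphic in $(z,m)$. We take, over $W'$,

$$U=\{\mathrm e^3|r_1|<|t|<\mathrm e^{-3}|r_2|,\ |\arg t|<\beta\operatorname{Im}\omega\},\qquad\text{resp.}\qquad U=\{|z|<\beta\operatorname{Im}\omega\}.$$

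Along $\mathfrak p$, the fiber $U(m)$ contains a disc about $x$ of radius $\asymp t$, resp. $\asymp r$. By (3.1), $U^c\in\mathfrak p$ for some $c$.

*The vertex case.* Let $t\nu\preceq w$ with $w=b't^{q'}$ decaying; here $q'>0$. Substitute $w^\sigma v$ for $v$, with $\sigma\in(0,1)$ rational. This replaces $\nu$ by $\nu w^{-\sigma}\in\mathcal N$, and subtracts $\sigma q'$ from each $t\lambda_i$.

We make this substitution at the outset, avoiding finitely many values of $\sigma$. Then each $t\lambda_i$ either has $q<0$, or has $q=0$ and a limit $\ell_i(m)$ at $t=0$ with $\operatorname{Re}\ell_i\ne0$ along $\mathfrak p$. Let $W'$ be the open definable subset of $W$ on which each $\operatorname{Re}\ell_i$ has the same sign as along $\mathfrak p$.

Apply Lemma 3.5 with $z_1=z_2-L$ and $L\to\infty$. By Step 1, the type determines whether an upper or a lower corner maximizes $u_i$. For $q\ne0$ it also determines the end. For $q=0$, the values of $u_i$ at the two ends differ by $L\operatorname{Re}\ell_i+O(1)$, locally uniformly on $W'$.

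Hence one fixed choice of corners satisfies (3.2) on any given compact subset of $W'$, for all large $L$. The corresponding solutions are holomorphic and bounded by $\varepsilon\rho(m)$. By Montel's theorem, a subsequence converges on the domain $U$ defined above, with $r_1=0$. ∎

### 3.4 Proofs of the main theorems

*Proof of Theorem 2.4.* Put $s=N+2n-1$. Call a sectoral domain *good* if (a) and (b) hold on it, for all admissible $R$, and if the closures of its fibers avoid the roots of $h$. As the only exception, we allow a sector with $r_1=0$ whose vertex is identically a root. We show that every generic $\mathfrak p$ contains $U^c$ for some good $U$ and some $c$.

In Case 0 we have $h(a,m)/h\to1$ along $\mathfrak p$. Take $U=\{m\in W,\ |x-a|<c_1|h(a,m)|\}$. For small $c_1$, the ratio $h/h(a,m)$ is close to $1$ on $U$. Let $Y$ and $T$ be the solutions of $\Delta Y=0$ and of (2.1) that equal $I$ at $x=a$. Gronwall's inequality gives

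$$|Y-I|\le Cc_1,\qquad |T-I|\le Cc_1\rho(m)|h|^s.$$

So $U$ is good for small $c_1$, with $G=I$ and $\Lambda=0$.

In Cases I and II, write $A=A^\flat+h^sA_1$ by Weierstrass division, with $A^\flat$ polynomial in $x$. Apply Proposition 3.4 to $A^\flat/h$. On a cell we then have

$$G^*(A/h)=\Lambda+E,\qquad G^*(A'/h)=\Lambda+E+E',$$

where

$$E=E_0+h^{s-1}G^{-1}A_1G,\qquad E'=h^{s-1}G^{-1}RG=O\big(\rho(m)|h|^{N+n-1}\big).$$

We look for $T=G(I+h^{N+n-1}v)G^{-1}$. Equation (2.1) becomes

$$\partial v=\Big(\operatorname{ad}\Lambda-(N+n-1)\frac{\partial h}{h}\Big)v+\big([E,v]+E'v\big)+h^{1-n-N}E'.$$

The first operator is diagonal over $F$. Since $1\in\mathcal N$, there is $\nu\in\mathcal N$, independent of $R$, such that the second operator is bounded by $|\nu|$ and the last term by $\rho(m)|\nu|$.

Proposition 3.6 gives $|v|\le\varepsilon\rho(m)$. Hence $|T-I|\le C\varepsilon\rho(m)|h|^N$, with $C$ depending only on $G$. This is (a) for small $\varepsilon$.

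For (b), the $i$-th column of $H$ must solve $\partial v=(\Lambda-\lambda_i+E)v+Ee_i$, which is of the same form. Applying Proposition 3.6 to the direct sum of all these equations gives one good domain.

Now suppose that no finite union of sets $U^c$, with $U$ good, covers a set $\{hD\neq0\}$ near the origin. Then the complements of the $U^c$, the sets $\{hD\ne0\}$ and the neighborhoods of $0$ have the finite intersection property. They lie in a generic ultrafilter, which contradicts what we have just proved. So finitely many good domains satisfy (C1).

Enlarge $D$ by the discriminant of the reduced polynomial of $h$, and let $D(m_0)\ne0$. The only fibers $U_j(m_0)$ that accumulate at a root are sectors with their vertex at that root. By (C1) their open arcs of directions cover the circle. Their bases are open, so (C2) follows.

Finally, shrink $M$ and add finitely many products $(\text{small disc})\times M$ covering $\partial X\times M$. They are good by the argument of Case 0, and they give (C3). ∎

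*Proof of Theorem 2.9.* Stokes cocycles exist by Theorem 2.4 and Corollary 2.5. Let $T_i$ and $\tilde T_\alpha$ normalize $\Delta'$ and $\tilde\Delta'$. If $Q^*\Delta'=\tilde\Delta'$, then $\Xi_{i\alpha}=T_i^{-1}Q\tilde T_\alpha$ satisfies (2.2).

Conversely, (2.2) says that the maps $T_i\Xi_{i\alpha}\tilde T_\alpha^{-1}$ agree on overlaps. They define a conjugacy $Q$ near the origin, off a hypersurface, with $Q^{\pm1}$ bounded. By Riemann's extension theorem, $Q\in\mathrm{GL}_n(\mathbb C\{x,m\})$.

Note also that if the $T_i$ and $\tilde T_\alpha$ are $I+O(|m|)$, then $Q$ is strict exactly when $\Xi$ is. ∎

*Proof of Theorem 2.10.* As in Malgrange's proof for a single system, and as in [9], we trivialize the cocycle non-holomorphically and then solve a $\bar\partial$-equation.

*Step 1: one fiber.* Fix $m$ with $D(m)\ne0$. By (C1), the functions

$$\min\Big\{|h|,\ \max\big(0,\ \operatorname{dist}(x,\mathbb C\setminus U_j(m))-\tfrac c2|h|\big)\Big\}$$

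have sum at least $\frac c2|h|$ on $\overline X$. Dividing by the sum gives a locally Lipschitz partition of unity $\chi_j$ off the roots, subordinate to the $U_j(m)$. It satisfies $|\mathrm d\chi_j|\le C/|h|$, with $C$ independent of $m$. Using (C3), we modify it near $\partial X$ so that there it is independent of $m$ and involves only product domains.

Put $\Phi_j=\sum_i\chi_iS_{ij}$. Then $\Phi_j=\Phi_iS_{ij}$ and $\Phi_j=I+O(\delta|h|^N)$. So $\Theta=(\partial\Phi_j/\partial\bar x)\,\Phi_j^{-1}$ is independent of $j$, and $|\Theta|\le C\delta|h|^{N-1}$. For small $\delta_0$ the equation

$$\Gamma(x)=\frac1{2\pi\mathrm i}\int_X\frac{(h^{1-N}I+\Gamma)\,\Theta}{\zeta-x}\,\mathrm d\bar\zeta\wedge\mathrm d\zeta\tag{3.5}$$

is solved by contraction among bounded functions, and $\Gamma=O(\delta)$.

The matrix $\Psi=I+h^{N-1}\Gamma$ satisfies $\partial\Psi/\partial\bar x=-\Psi\Theta$ on $X$. Therefore $T_j=\Psi\Phi_j$ is holomorphic in $x$, and

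$$T_j=T_iS_{ij},\qquad T_j=I+O(\delta|h|^{N-1}).$$

*Step 2: independence of the partition.* Take another partition that agrees with the first near $\partial X$, such that $h^{1-N}\tilde\Theta$ is bounded and (3.5) is still a contraction. Then $\tilde\Phi_j=Z\Phi_j$, where $Z=I+O(|h|^N)$ is independent of $j$ and equals $I$ near $\partial X$. Extend $Z$ by $I$ outside $X$.

Write $\Psi Z^{-1}=I+h^{N-1}\tilde\Gamma$. The function $\tilde\Gamma$ is bounded, vanishes at infinity, and satisfies the new $\bar\partial$-equation off the roots. By the removable singularity theorem and Liouville's theorem, it solves the new equation (3.5). Hence the $T_j$ are unchanged.

*Step 3: holomorphy in $m$.* Let $D(m_0)\neq0$. Using (C2), modify the partition at $m_0$ in discs of radius $\varepsilon$ about the roots. We arrange that close to each root it depends only on the angle and is subordinate to the sectors of (C2). In these discs $|\mathrm d\chi_j|\le C'/|h|$, with $C'$ independent of $\varepsilon$. The norm of the operator in (3.5) thus changes by $O(\varepsilon)$, and Step 2 applies for small $\varepsilon$.

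Now let the partition move with the roots, by means of the diffeomorphisms

$$\varphi_m(x)=x+\sum_a\vartheta_a(x)\big(a(m)-a(m_0)\big).$$

Here the $\vartheta_a$ are cut-off functions equal to $1$ near $a(m_0)$, with disjoint supports inside $X$. For $m$ near $m_0$, the partition $\chi_j\circ\varphi_m^{-1}$ is subordinate to the $U_j(m)$, and Step 2 applies to it.

We have $\Theta\,\mathrm d\bar\zeta\wedge\mathrm d\zeta=\mathrm d\Phi_j\,\Phi_j^{-1}\wedge\mathrm d\zeta$, and both $\varphi_m$ and $\Phi_j\circ\varphi_m$ are holomorphic in $m$. So the pull-back of (3.5) by $\varphi_m$ is a contraction with coefficients holomorphic in $m$. Thus $T_j(\varphi_m(x),m)$ is holomorphic in $m$. Cauchy's formula, on the images under $\varphi_m$ of small circles, shows that $T_j$ is holomorphic in $(x,m)$.

*Step 4: the system.* Put $A'=(h\,\partial T_j+T_jA)T_j^{-1}$. This does not depend on $j$, because the $S_{ij}$ are isotropies. Cauchy's estimate on the discs of (C1) gives $A'-A=O(\delta|h|^{N-1})$ near the origin. By Riemann's theorem, $(A'-A)/h^{N-1}$ extends holomorphically across $\{hD=0\}$, and the $T_j$ extend across $\{D=0\}$. ∎

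*Proof of Theorem 2.11.* Let $\Delta'$ be strictly formally equivalent to $\Delta$, and let $N\ge0$. By Proposition 2.3(a), after a strict analytic transformation we have $A'=A+h^{N+2n-1}R$ with $R(x,0)=0$. Then $\rho(m)=O(|m|)$, and Theorem 2.4 gives normalizations, and hence a Stokes cocycle, of the form $I+O(|m||h|^N)$.

By the last remark in the proof of Theorem 2.9, the cocycles obtained for different $N$ are strictly equivalent. So they are flat. The same remark shows that the map on strict classes is well defined and injective.

Conversely, take a flat cocycle. For each $N\ge1$ choose a representative of the form $I+O(|m||h|^N)$. After shrinking $M$, Theorem 2.10 realizes it by an unfolding $\Delta^{(N)}$ of $\Delta_0$, with $T_j=I+O(|m|)$ and $\Delta^{(N)}\equiv\Delta\bmod h^{N-1}$.

The cocycles of the $\Delta^{(N)}$ are strictly equivalent, so every $\Delta^{(N)}$ is strictly analytically equivalent to $\Delta^{(1)}$. By Proposition 2.3(b), $\Delta^{(1)}$ is strictly formally equivalent to $\Delta$. It realizes the given class. ∎
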